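# Poisson firing coexists with stable synchrony in deterministic random networks of pulse-coupled oscillators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations indicate that strongly coupled inhibitory random networks support both a synchronous state and a state of irregular firing. We prove this coexistence for noiseless integrate-and-fire oscillators on large, frozen random graphs with strong inhibition and short delay. From random initial phases, the interspike intervals of all oscillators are uniformly close to independent exponential variables, for a number of spikes per oscillator that grows as a power of the network size. Every coefficient of variation therefore tends to one, although synchrony in the same network is exponentially stable. For longer delays the same initial conditions lead to synchrony.

---

A large network of deterministic units can behave as though it were driven by noise. A prominent example is the irregular firing of cortical neurons, which is often attributed to fluctuations about a balance of excitation and inhibition [1,2]. Deriving such behavior from the equations of motion is difficult, because the same connections are used repeatedly and become correlated with the activity they generate.

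Pulse-coupled oscillators [3] pose this problem in a simple form. Timme, Wolf and Geisel [4] showed to first order that delayed inhibition makes synchrony stable on any network with equal total inputs. In simulations of random networks they also found a coexisting state with coefficients of variation near one. Later work on synchrony treated asymptotic stability [5], the speed of convergence [6] and other response curves [7].

Less is established about the irregular state. Mean-field theories such as [2] assume Poisson input, an assumption that can fail [8]. Long, linearly stable irregular transients were found numerically in [9]. Jahnke, Memmesheimer and Timme [10] proved that trajectories are stable while the order of events is preserved, but they assumed Poisson statistics to estimate the gaps between events. Recent rigorous limit theorems [11,12] concern models with random spiking. We know of no earlier proof of Poisson firing in a noiseless network with frozen random connections.

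This Letter gives such a proof, and so turns the coexistence observed in [4] into a theorem in an explicit scaling regime. The main idea is to treat the connections as hidden and to condition on the spikes. An oscillator's past reveals little about its connections to the oscillators that are currently active. Nearly all oscillators therefore have the same conditional firing probability, and the balance of drive and inhibition fixes its value.

We consider $N$ leaky integrate-and-fire oscillators, with time measured in membrane time constants. Between events $\dot V_i=I-V_i$, where $I>1$. At $V_i=1$ the oscillator fires and is reset to $0$. After a delay $\tau$, its pulse changes each postsynaptic potential by $\varepsilon/K$. Each oscillator $i$ independently draws a uniformly random set of $K$ other oscillators as its inputs. We put $\xi_{ij}=1$ if $j$ is one of them and $\xi_{ij}=0$ otherwise. We fix $I$ and $p\in(0,1)$ and let $N\to\infty$ with

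$$K=\lfloor pN\rfloor,\qquad \varepsilon=-N^{\gamma},\qquad \tau=N^{-\beta},\qquad \tfrac23<\gamma<1,\quad\beta>0. \tag{1}$$

The variable $x_i=(I-V_i)/(I-1)$ obeys $\dot x_i=-x_i$. It is reset from $1$ to $b$ at firing and jumps up by $J$ at each received pulse. These constants and two associated rates are

$$b=\frac{I}{I-1},\qquad J=\frac{|\varepsilon|}{K(I-1)},\qquad \nu=\frac{I-1}{|\varepsilon|},\qquad \Lambda=\frac1{pJ}. \tag{2}$$

Thus $\Lambda=N\nu(1+O(1/N))\asymp N^{1-\gamma}$. A *random initial state* has independent uniform phases and no pulses in transit. Equivalently, the logarithms of $z_i=x_i(0)$ are independent and uniform on $(0,\log b]$.

Below, "w.h.p." means with probability tending to one. Positive constants $c,C$ do not depend on $N$ and may change between occurrences. We write $f\lesssim g$ for $f\le g(\log N)^C$.

We use four standard tools.

- Under a product law, two increasing events, or two decreasing events, are nonnegatively correlated (Harris [13]).
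- For independent Bernoulli($p$) coordinates and an increasing event $A$, the derivative $dP(A)/dp$ is the sum over $j$ of the probability that coordinate $j$ is pivotal, meaning that its value decides $A$ (Russo [14]).
- For $w_j\ge0$, a sum $\sum w_j\xi_j$ of independent indicators deviates from its mean by $y$ with probability at most $2\exp(-2y^2/\sum w_j^2)$. The same holds for the indicators of a uniform subset of fixed size (Hoeffding's bound [15]).
- A martingale with increments bounded by one and total conditional variance at most $v$ deviates by $y$ with probability at most $2\exp[-y^2/(2v+2y)]$ (Freedman [16]).

We begin with synchrony, using an exact form of the averaging argument of [4,5]. Suppose that all oscillators fire in a volley of width less than $\tau$, at times $t_i$, with no older pulses in transit. For large $N$ we have $2\tau<\log b$. Each oscillator is then reset before any pulse arrives, and it receives all its pulses before it can fire again. The next firing times satisfy

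$$e^{t_i'}=b\,e^{t_i}+Je^{\tau}\sum_j\xi_{ij}e^{t_j}. \tag{3}$$

After division by $\lambda=b+JKe^\tau$, the right side is a convex combination of the $e^{t_j}$. The new volley is therefore no wider, so none of its own pulses interferes with (3).

By Hoeffding's bound, w.h.p. any two oscillators share at least $pK/2$ inputs. Since $JKe^\tau/\lambda\to1$, any two of the convex combinations share weight at least $p/3$. The range of the rescaled variables thus shrinks by a factor $1-p/3$ or better per cycle, while their minimum does not decrease. Hence *w.h.p. the synchronous state attracts every volley of width less than $\tau$ exponentially fast.*

Our main result is that the same network also fires like $N$ independent Poisson processes. Let $t_{i,n}$ be the $n$th firing time of oscillator $i$, with $t_{i,0}=0$.

*Let $\beta>\gamma$ and $0<\kappa<\gamma-2/3$. The network, started from a random initial state, can be coupled with independent exponential variables $E_{i,n}$ of mean one so that w.h.p.*

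$$\bigl|\nu\,(t_{i,n}-t_{i,n-1})-E_{i,n}\bigr|\le N^{-c}\qquad\text{for all } i\le N,\ n\le N^\kappa. \tag{4}$$

*Moreover, w.h.p. every unit time interval in $[0,N^\kappa/\nu]$ contains $N\nu(1+O(N^{-c}))$ spikes.*

All moments of the $E_{i,n}$ are finite, so their empirical first and second moments converge uniformly in $i$. The rates $\nu_i$ and coefficients of variation $CV_i$ measured over these intervals therefore satisfy

$$\max_i|\nu_i/\nu-1|\to0,\qquad \max_i|CV_i-1|\to0 \tag{5}$$

in probability. The state is balanced: the mean inhibitory current $|\varepsilon|\nu$ cancels the excess drive $I-1$.

The proof of (4) has six steps. We discretize the dynamics, estimate the response of an independent trial oscillator, and transfer these estimates to the actual oscillators. We then show that the conditions for this transfer persist, identify the firing rate, and remove the discretization.

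In the first step we introduce a *clocked network* with finite precision and memory, because exact spike times would reveal too much about the graph. Choose $\kappa'\in(\kappa,\gamma-2/3)$ and $0<c_0<\min\{\beta-\gamma,(1-\gamma)/2\}$. Let the time step $\delta\asymp N^{-g-3}$ divide $\log b$, where $g$ is a sufficiently large constant. Put

$$\begin{gathered}T=2N^\kappa/\nu,\qquad L=N^{\kappa'},\qquad \rho=N^{-c_0},\qquad \eta=N^3\delta,\\ R=\log(N^2/\delta),\qquad m=2\Lambda R,\qquad q=m(\log N)^2/N.\end{gathered} \tag{6}$$

Then $\eta\ll\tau\ll q\lesssim\nu$ and $L\Lambda\le N^{1/3-c}$. We call the intervals $[kR,(k+1)R)$ *blocks*.

Round $\tau$ and $\log z_i$ up to multiples of $\delta$, obtaining $\hat\tau$ and $\log\hat z_i$. The *row* of oscillator $i$ is $r_i=(\hat z_i,\xi_{i1},\dots,\xi_{iN})$. A spike of $j$ at time $s$ defines an *arrival* $(j,a)$ at $a=s+\hat\tau$. Given the spikes, define for any trial row $r=(z,\xi)$

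$$\begin{aligned}S_{v,u}&=J\sum_{(j,a):\,v<a\le u}\xi_je^{-(u-a)},\\ X_u&=ze^{-u}\mathbf 1_{u<R}+S_{u-R,u},\\ X_u^s&=\begin{cases}be^{-(u-s)}+S_{s,u},&s<u<s+R,\\X_u,&u\ge s+R.\end{cases}\end{aligned} \tag{7}$$

The *value* of oscillator $i$ at a grid time $u>0$ is $X_u^s(r_i)$, where $s$ is its last spike before $u$, or $-\infty$ if there is none. It fires if this value is at most $1$.

Spikes of one oscillator are at least $\log b$ apart. The terms omitted by the finite memory therefore total at most $e^{-R}(b+CJN)\le\delta$, which gives

$$X_u^s\ge e^{-(u-v)}X_v^s-\delta\qquad(s<v\le u). \tag{8}$$

In particular, no oscillator's value ever falls below $1-2\delta$.

Let $\mathcal H_t$ be the list of spikes emitted before the grid time $t$. A given list occurs exactly when every row, driven by that list, reproduces its own spikes. This is a separate condition on each row, so *the rows are independent given $\mathcal H_t$*. We write $h_i(t)$ for the conditional probability that $i$ fires at $t$.

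In the second step we hold the spikes fixed and study a trial row. Its law $P$ is the product law with Bernoulli($p$) coordinates $\xi_j$ and with $z$ distributed like $\hat z_i$. Put

$$\mu(u)=e^{-u}+\Lambda^{-1}\sum_{(j,a):\,a\le u}e^{-(u-a)}.$$

We call $t$ *good* if $\mathcal H_t$ has the following properties, with $d=15$.

- **(G1)** Every interval $(u,u+\hat\tau]$ contains at most $\rho\Lambda/4$ spikes, and $|\mu(u)-1|\le\rho$ for $0\le u\le t$.
- **(G2)** For every block, $P(X_u\le1\text{ for some grid time }u<t\text{ in the block})\le q$.
- **(G3)** No oscillator has more than $L$ spikes.
- **(G4)** For any blocks $\mathcal B,\mathcal B'$ and any $i$, at most $d$ oscillators have one spike within $4R$ of $\mathcal B$ and a different spike within $4R$ of $\mathcal B$, of $\mathcal B'$, or of a spike of $i$.

The first grid time $\delta$ is good. Suppose now that $t$ is good. For $0\le v<u\le t$, the number of arrivals in $(v,u]$ is

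$$\Lambda\Bigl(\mu(u)-\mu(v)+\int_v^u\mu\Bigr)=\Lambda(u-v)+O\bigl(\rho\Lambda(1+u-v)\bigr). \tag{9}$$

The upper bounds in (G1) alone imply that any interval of length $R$ contains at most $m$ spikes. For $u\le t$, the coefficients of the $\xi_j$ in $S_{u-R,u}$ are $O(J)$ and have bounded sum. Since $\rho^2\Lambda\ge N^c$, Hoeffding's bound gives

$$P\bigl(|S_{u-R,u}+e^{-u}-\mu(u)|>\rho/8\bigr)\le e^{-N^c}. \tag{10}$$

We need three further estimates at grid times. Here $s<t$, the set $U$ is contained in $(s,t+\hat\tau)$, and the level $y$ is arbitrary:

$$P\bigl(\min_{u\in U}X_u^s\le y\bigr)\le3P\bigl(\min_{u\in U}X_u\le y\bigr), \tag{11}$$

$$P(1<X_u\le1+4\tau)\lesssim\tau+q\Lambda^{-1/2}\qquad(u<t), \tag{12}$$

$$P(|X_u-1|\le20\eta)\le N^{-10}\qquad(u<t+\hat\tau). \tag{13}$$

For (11) we may assume that $s$ is finite. Since $P(z\le(1+b)/2)\ge1/2$, (10) gives $P(X_s\le b)\ge1/3$. On this decreasing event $X_u\le X_u^s$ for all $u>s$. Harris' inequality now gives (11).

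For (12) with $u\le2$, the distribution of $z$ gives the bound $O(\tau)$. For $u>2$ we use a chain argument of Littlewood–Offord type [17]. By (9), some $n\ge c\Lambda$ distinct oscillators have arrivals in $(u-1,u]$, and each has coefficient at least $J/e>4\tau$. Fix all other coordinates. Generate these $n$ coordinates by ordering them at random and setting the first $k$ to one, with $k$ binomial.

For each ordering, at most one value $k^*$ puts $X_u$ in $(1,1+4\tau]$, and every smaller $k$ gives $X_u\le1$. If $|k^*-pn|>\sqrt n\log N$, the binomial weight of $k^*$ is smaller than any power of $1/N$. Otherwise, each of the $\lfloor\sqrt n/\log N\rfloor$ preceding weights is at least a constant times that weight. Averaging over orderings and using $P(X_u\le1)\le q$ proves (12).

For (13), put $\ell=\log(1/\eta)$. If $u\le\ell/2$, the distribution of $z$ gives the bound $O(\sqrt\eta)$. Otherwise, for each $1\le k\le\ell/8$, choose an oscillator with an arrival in $(u-3k-1,u-3k]$ and no other arrival in $(u-R,u]$. This is possible by (9) and (G4).

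The $k$th coefficient exceeds the sum of the later ones by at least $0.3Je^{-3k}>40\eta$. With all other coordinates fixed, at most one assignment of the chosen ones puts $X_u$ within $20\eta$ of $1$. Its probability is at most $\max(p,1-p)^{\lfloor\ell/8\rfloor}$, which proves (13) for large $g$.

Combining (8), (G2) and (12) gives

$$P(X_u\le1+4\eta)\le P(X_{t-\delta}\le1+4\tau)\lesssim q\qquad(t\le u<t+\hat\tau). \tag{14}$$

Let $\mathcal R$ be the event that $X_u^s>1$ at all grid times $u\ge0$ in $(\max(s,t-R),t)$. Define the first-passage probabilities

$$\pi^s(t)=P(\{X_t^s\le1\}\cap\mathcal R),\qquad\pi(t)=\pi^{-\infty}(t).$$

We call an oscillator *rested* if its last spike satisfies $s\le t-2R$. In that case $\pi^s(t)=\pi(t)$. For fixed $s$, first-passage events at distinct times less than $R$ apart are disjoint. Summing over good times, we obtain

$$\sum_{t\in\text{block},\ t>s}\pi^s(t)\lesssim q,\qquad \sum_{v<t\le v+w}\pi(t)\le P\bigl(1<X_v\le e^w(1+\delta)\bigr) \tag{15}$$

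for grid times $v\ge0$ and $w<R$. The first bound uses (11), (G2) and (14), and the second uses (8).

The third step transfers these estimates to the actual rows. Fix a good time $t\le T$ and an oscillator $i$ with last spike $s$. We define three sets from $\mathcal H_t$.

- $W$ consists of the oscillators with an arrival after $\max(s,t-R)$. It also includes the coordinate $z$ if $s=-\infty$ and $t<R$.
- $W'\supset W$ consists of the oscillators with an arrival after $\max(s,t-2R)$. It also includes $z$ if $s=-\infty$.
- $D_i$ consists of $i$ and all oscillators with an arrival in $(s'-2R,s']$ for some spike $s'$ of $i$. It has at most $2mL+1$ members.

Call $i$ *fresh* if no member of $D_i$ has an arrival after $t-2R$. A fresh oscillator is rested. We claim that, for every event $G$ determined by the coordinates in $W$,

$$\Pr(r_i\in G\mid\mathcal H_t)\le C\,P(G\cap\mathcal R),\qquad\text{and hence}\quad h_i(t)\le C\pi^s(t). \tag{16}$$

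We also claim that

$$h_i(t)=(1+O(N^{-c}))\,\pi(t)\qquad\text{if $i$ is fresh.} \tag{17}$$

To prove these claims we first show how to remove the constraint of fixed in-degree. Let $M=N^{1/3-c}$. Let $P^{(k)}$ make $n$ binary coordinates uniform among the configurations with $k$ ones, where $N/2\le n\le N$ and $|k-pn|\le M$. The coordinate $z$ is independent and has the same law as under $P$, or is fixed under both laws.

Consider an event $A=A_0\cap\bigcap_\alpha B_\alpha^c$. Assume that $A_0$ is increasing and involves at most $M$ binary coordinates. Assume that each $B_\alpha$ is decreasing and involves $m_\alpha\le M$ of them, with $P(B_\alpha)\le1/4$ and $\sum_\alpha(1+m_\alpha)P(B_\alpha)\le M$. Then

$$P^{(k)}(A)=(1+O(N^{-c}))P(A). \tag{18}$$

Indeed, let $\Delta=N^{-1/3}$ and consider product laws $P_{p'}$ with $|p'-p|\le\Delta$. They satisfy $P_{p'}(B_\alpha)\le2P(B_\alpha)$. Any coordinate is pivotal with probability at most $P_{p'}(A)/p'$. If a coordinate $j$ not involved in $A_0$ is pivotal, then $A$ holds at $\xi_j=1$ and some $B_\alpha$ involving $j$ holds at $\xi_j=0$. For each such $\alpha$, Harris' inequality bounds this probability by $CP(B_\alpha)P_{p'}(A)$.

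Russo's formula therefore gives $dP_{p'}(A)/dp'\le CMP_{p'}(A)$, so that $P_{p\pm\Delta}(A)=(1+O(M\Delta))P(A)$. Since $P^{(k)}(A)$ increases with $k$, binomial concentration gives

$$P_{p-\Delta}(A)-e^{-cN^{1/3}}\le P^{(k)}(A)\le P_{p+\Delta}(A)+e^{-cN^{1/3}}.$$

If $A_0$ is empty, (18) is trivial. Otherwise Harris' inequality gives $P(A)\ge c\delta p^Me^{-2M}$, so the additive errors are negligible. This proves (18).

Returning to row $i$, let $Q$ consist of the coordinate $i$, the set $W'\cap D_i$, and all coordinates that enter the value of $i$ at its past firing times. Condition additionally on the coordinates in $Q$, and let $P'$ be $P$ with these coordinates fixed. Our bounds will be uniform in their values.

The only remaining information is the increasing event $\mathcal C$ that $i$ did not fire at any other time $u<t$. We split these times into three classes.

- *Recent* times are those in the definition of $\mathcal R$. Their conditions involve only $W'$.
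- *Exposed* times lie in $(s'-R,s')$ for some spike $s'$ of $i$. Their conditions form an increasing event $\mathcal E$ that involves only $D_i$ and possibly $z$.
- The other times are *old*. Group them by block and by the preceding spike of $i$. Let $B_\alpha$ be the event of a value at most $1$ at some time in group $\alpha$.

By (11) and (G2), $P(B_\alpha)\le3q$. The arrivals used by $B_\alpha$ differ from those used at the firing times of $i$ and from those defining $W$. Likewise, the arrivals defining $W'$ differ from those defining $D_i$. By (G4), therefore, $|W'\cap D_i|\le d+1$, and each $B_\alpha$ involves at most $3d+1$ coordinates of $Q\cup W$.

None of these coordinates is $z$. If $z\in Q$, all times before the first spike of $i$ are exposed, and if $z\in W$, there are no old times. Fixing a bounded number of binary coordinates increases a probability by at most a constant factor. Thus, for every assignment $\zeta$ of $W\setminus Q$,

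$$P'(B_\alpha\mid\zeta)\le Cq,\qquad P'(\mathcal R)\ge1-Cq.$$

There are at most $T/R+L+1$ groups, each involving at most $2m$ oscillators, and $Tmq\lesssim L\Lambda$. Hence (18) applies to $\mathcal C$ for each $\zeta$, with $A_0=\mathcal E\cap\mathcal R$. The probabilities of $\zeta$ under the fixed-degree and product laws agree up to a factor $1+O(mM/N)$. The conditional probability of $G$ is therefore

$$(1+O(N^{-c}))\,P'(G\cap\mathcal C)/P'(\mathcal C).$$

Each arrival is used by at most two groups, so only $O(mL)$ groups involve $W'\setminus Q$. Let $F$ be the intersection of $\mathcal E$ with the events $B_\alpha^c$ of all other groups. Under $P'$, the event $F$ is independent of the coordinates in $W'$. Dropping the $O(mL)$ remaining conditions gives an upper bound on $P'(\mathcal C\mid\zeta)$. Harris' inequality gives a matching lower bound, as in the Boppana–Spencer proof of Janson's inequality [18]. Together they yield

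$$P'(\mathcal C\mid\zeta)=(1-O(mLq))\,P'(F)\,P'(\mathcal R\mid\zeta). \tag{19}$$

Now sum over $\zeta$ and cancel $P'(F)$. Since $mLq\le N^{-c}$, the conditional probability of $G$ is $(1+O(N^{-c}))P'(G\cap\mathcal R)$. The event $G\cap\mathcal R$ involves at most $d+1$ fixed coordinates, all binary, and none if $i$ is fresh. Averaging over the values on $Q$ proves (16) and (17).

The fourth step shows that w.h.p. all times up to $T$ are good. Let $t^*$ be the first grid time that is not good or exceeds $T$. An oscillator fires $O(R)$ times per block at most, so (15) and (16) give a deterministic bound

$$\sum_{t\in\text{block},\ t<t^*}h_i(t)\le\bar q,\qquad\bar q\lesssim q. \tag{20}$$

Given $\mathcal H_t$, the oscillators fire independently. We may thus generate the spikes from independent unit-rate Poisson processes, one for each oscillator and block. At time $t$ the process of $i$ is advanced by $-\log(1-h_i(t))$, and $i$ fires if a point is passed. By (20), the spike counts per oscillator and block before $t^*$ are dominated by independent Poisson variables of mean $2\bar q$.

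Since $T\bar q\lesssim N^\kappa$, w.h.p. these variables sum to at most $L$ for every oscillator, so (G3) holds at $t^*$. For (G4), condition on the variables of $i$. Each other oscillator then independently has the specified pair of spikes with probability $O(L\bar q^2)$. As $NL\bar q^2\le N^{-1/3-c}$, at least $d$ of them do so with probability at most $N^{-5}$. There are fewer than $N^4$ relevant triples $(\mathcal B,\mathcal B',i)$, so (G4) also holds at $t^*$ w.h.p.

Next consider the times before $t^*$ in an interval of length $\hat\tau$. By (12), (15) and (16), the firing probabilities of rested oscillators have sum $\lesssim N\tau+\sqrt\Lambda$. The other oscillators contribute $O(m\bar q)$. The total is $o(\rho\Lambda)$. Freedman's bound, with a union bound over the polynomially many intervals, gives the first part of (G1) at $t^*$ w.h.p.

By (10), (11) and (16), w.h.p. no spike occurs at any $t<t^*$ with $\mu(t)\ge1+\rho/4$. For $u\le t^*$, let $s$ be the last emission time with $s+\hat\tau\le u$. Then

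$$\mu(u)\le\mu(s+\hat\tau)\le\mu(s)+\rho/4\le1+\rho/2.$$

If there is no such $s$, then $\mu(u)\le1$. The upper bounds in (G1) therefore hold at $t^*$, and so does the bound of $m$ spikes per interval of length $R$.

For (G2) we use a bound that is uniform over histories. An event of the form in (G2) is specified by a block, a final time and at most $2m$ arrivals. There are at most $e^{Cm\log N}$ such events. Fix one with $P$-probability greater than $q$. Each actual row whose index is not among these arrivals lies in the event with probability at least $q/2$, independently of the others. By the binomial Chernoff bound, at least $Nq/8$ rows do so, except with probability $e^{-cm(\log N)^2}$.

W.h.p. this holds for all such events simultaneously. If (G2) failed at $t^*$, more than $2m$ rows would therefore lie in the corresponding event. By (7), each of these oscillators would have fired before $t^*$ in that block or the preceding one. This contradicts the bound on the number of spikes.

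Finally, put $u=t^*-\delta$. If $\mu(u)\le1-\rho/2$, then (10) and $P(z\le1+\rho/4)\ge c\rho$ give $P(X_u\le1)\ge c\rho>q$, contradicting (G2). Hence $\mu\ge e^{-\delta}(1-\rho/2)\ge1-\rho$ on $[u,t^*]$. We conclude that w.h.p. $t^*$ is good, which forces $t^*>T$.

The fifth step identifies the firing rate. Each oscillator belongs to at most $2mL+1$ of the sets $D_i$. In any block, all but $O(m^2L)$ oscillators are therefore fresh throughout. For a block within $[0,T]$, (17) and (20) give

$$\sum_i\sum_{t\in\text{block}}h_i(t)=(1+O(N^{-c}))\,N\sum_{t\in\text{block}}\pi(t)+O(m^2L\bar q).$$

The last term is $O(\Lambda N^{-c})$. By Freedman's bound, w.h.p. the left side is within $\Lambda^{2/3}$ of the number of spikes, in every block. By (9), that number is $\Lambda R(1+O(\rho))$. The sum of $\pi(t)$ over each block is thus $\nu R(1+O(N^{-c}))$.

For a fixed $i$, the members of $D_i$ have $O(mL^2)$ spikes in total. So $i$ is fresh outside $O(mL^2)$ blocks, and $mL^2\bar q\le N^{-c}$. Uniformly in $i$ and in $0\le v<u\le T$, it follows that

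$$\sum_{v<t\le u}-\log(1-h_i(t))=(1+O(N^{-c}))\,\nu(u-v)+O(N^{-c}). \tag{21}$$

We now use the standard time-rescaling construction. Take independent exponential variables $E_{i,n}$, and let $i$ fire for the $n$th time when the sum in (21), started at its previous spike, first reaches $E_{i,n}$. By lack of memory, this generates the clocked spikes with their correct law. Drawing the graph and initial phases from their conditional law given these spikes completes the coupling.

The overshoot at each spike is at most $2\bar q$. W.h.p. every $i$ satisfies $\sum_{n\le N^\kappa}E_{i,n}\le\frac32N^\kappa$ and $\max_{n\le N^\kappa}E_{i,n}\le(\log N)^2$. By (21), every oscillator then completes these intervals before time $0.9T$, and (4) holds for the clocked network.

The sixth step returns to the original network. As in [10], timing errors are not amplified while the order of events is preserved. We must prove that there is enough margin to preserve it. We claim that w.h.p., for every clocked spike time $t\le T-1$,

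$$\text{every oscillator has value greater than }1+4\eta\text{ at time }t+\hat\tau-\eta. \tag{22}$$

This is immediate for an oscillator that fires in $[t,t+\hat\tau-\eta)$. For any other oscillator $i$, the value is $Z_i(t)=X^s_{t+\hat\tau-\eta}(r_i)$, where $s$ is its last spike before $t$. A violation thus requires some $j\ne i$ to fire at $t$ while $|Z_i(t)-1|\le4\eta$. These two events are independent given $\mathcal H_t$. We bound the expected number of such triples $(i,j,t)$ with $t<t^*$.

Suppose first that $j$ is rested, so that $h_j(t)\le C\pi(t)$. Up to an error $\delta$, the function $Z_i(t)$ decays like $e^{-t}$ between at most $2NL$ jumps. The times with $|Z_i(t)-1|\le4\eta$ are therefore covered by $O(NL)$ intervals of length $10\eta$. By (13) and (15), the sum of $\pi(t)$ over each is at most $N^{-10}$. Summing over $i$ and $j$ gives $O(LN^{-7})$.

For oscillators $j$ that are not rested, the sum of $h_j(t)$ over all $j$ and $t$ is $O(NL\bar q)$, by (G3) and (20). At each good time, (16) gives

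$$\sum_i\Pr\bigl(|Z_i(t)-1|\le4\eta\mid\mathcal H_t\bigr)\lesssim N^{-9}+mq.$$

Here we used (13) for rested $i$, and (11) and (14) for the at most $2m$ others. The expected number of these triples is therefore $\lesssim NLmq^2\lesssim L\Lambda^3/N\le N^{-c}$. This proves (22).

Now assign to each clocked spike up to $T-1$, in chronological order, a corrected time $t$ by

$$e^t=b\,e^s+J\sum\xi_{ij}\,e^{t'+\tau}. \tag{23}$$

Here $s$ is the corrected time of the previous spike of the same oscillator $i$, and $be^s$ is replaced by $z_i$ for its first spike. The sum runs over corrected spikes $(j,t')$ whose clocked arrivals fall in the corresponding clocked interspike interval of $i$.

The clocked times satisfy (23) up to a factor $1+O(\delta)$. All terms are nonnegative, so each timing error exceeds the largest earlier error by at most $O(\delta)$. All errors are thus $O(NL\delta)=o(\eta)$.

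By (8) and (22), no clocked spike lies within $\eta$ of an arrival. The correction therefore preserves the order of spikes relative to arrivals. Equation (23) then says that the exact trajectory $x_i$, driven by the corrected spikes, equals $1$ at each corrected firing time.

It cannot reach $1$ earlier. It decreases between arrivals, and just before the arrival with clocked time $\hat a$ it contains every pulse counted in the clocked value at $\hat a-\eta$. By (22), it is then at least $e^{-\eta-o(\eta)}(1+4\eta)>1$. Every unit interval contains an arrival, so this also covers the last, incomplete interspike intervals up to time $T-3$.

The corrected times are thus the true firing times on $[0,T-3]$. This proves (4), and (9) gives the statement about the population rate. ∎

The irregular state can be switched to synchrony by two strong external pulses, as proposed in [4]. The delay also selects between the two states: *for $\beta<1/3$, a random initial state converges to synchrony w.h.p.* Some restriction on the delay in (4) is therefore necessary.

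To see this, put $u_j=\log z_j$ and $u_0=\min_ju_j$. The oscillators in $\Gamma=\{j:u_j<u_0+\tau\}$ fire before any pulse arrives. This set is independent of the graph, and w.h.p. $|\Gamma|\asymp N\tau$. By time $u_0+\tau+N^{-2/3}$, w.h.p. every oscillator has received at least $cN^{1/3}$ pulses from $\Gamma$, and only $O(N^{1/3})$ further oscillators have fired.

Since $JN^{1/3}\to\infty$, the oscillators that have not yet fired remain silent until all these spikes have arrived. Those that have fired do so too, because $3\tau<\log b$. In the absence of new pulses, the next firing times satisfy

$$e^{t_i}=J\sum_{j\in\Gamma}\xi_{ij}e^{u_j+\tau}+O(JN^{1/3}). \tag{24}$$

The error covers the initial or reset value, the additional spikes and any pulses erased by a reset. By Hoeffding's bound, w.h.p. the first term differs from a common value of order $JN\tau$ by $O(J\sqrt{N\tau\log N})$ for all $i$. The spread of the $t_i$ is therefore

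$$O\Bigl(\sqrt{\log N/(N\tau)}+N^{-2/3}/\tau\Bigr)=o(\tau).$$

No new pulse can interfere with this volley, and convergence follows from (3).

Earlier exact analyses of these networks determined the stability of given trajectories [4,5,10], while their irregularity was inferred from simulations or mean-field assumptions. Equation (4) derives the joint statistics of all spike trains from the deterministic dynamics. For $\beta>\gamma$, one and the same typical graph has an exponentially stable periodic orbit with $CV_i=0$ and, for most initial phases, activity with all $CV_i$ near one.

The result is asymptotic and concerns low firing rates and fixed in-degree, so it does not certify the particular networks of 400 oscillators simulated in [4]. It establishes irregular firing for times of order $N^{\gamma+\kappa}$ and does not assert an irregular attractor, since the studies [9,10] indicate that such activity is transient. Exponential lower bounds on its lifetime, couplings with $\gamma\le2/3$, and delays with $1/3\le\beta\le\gamma$ are not covered. The conditional independence of the rows does not depend on these restrictions and may help in treating them.
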